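# Thermalization of BTZ Micro Thermofield Geometries at Finite Deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct circularly symmetric scalar deformations of the BTZ black hole with their full back-reaction, for an arbitrary profile, an arbitrary amplitude and any operator dimension $\Delta>1$. We prove that if the initial slice contains a trapped circle, the exterior exists for all time and relaxes to the BTZ black hole of the same energy. The one-point function decays as $(A+Bt)e^{-2\pi\Delta t/\beta}$, and linear quasinormal modes describe it up to three times this rate. The horizon entropy rises to its thermal value, and its late-time deficit is a universal multiple of the squared one-point function. No expansion in the deformation parameter and no smallness assumption is used.

## 1 Introduction

The AdS/CFT correspondence [1] turns the thermalization of a strongly coupled field theory into the question of whether a disturbed black hole settles down. Near equilibrium the answer is governed by quasinormal modes. Far from equilibrium it is known mainly from numerical evolution and from special solutions.

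The simplest setting is the two-sided BTZ black hole [2], which is dual to the thermofield double state [3]. The time-dependent Janus black hole [4] is an exact deformation of it, but has one fixed profile and changes the boundary Hamiltonians. Bak, Kim, Kim and Song [5] kept the Hamiltonians fixed and deformed the state by operator insertions. They computed the dual micro thermofield geometries to second order in the amplitude $\gamma$, for several circularly symmetric modes with $\Delta=2,3$. In these examples the one-point function decays, the horizon grows to its BTZ size, and the Penrose diagram is elongated. Related constructions appear in [6] and, for two-dimensional gravity, in [7].

The closest nonperturbative results are in four dimensions. Holzegel and Smulevici [8] proved exponential relaxation for spherical Einstein–Klein–Gordon perturbations of Schwarzschild-AdS, and Dunn and Warnick [9] treated the toroidal black hole. Both assume small data. Relaxation of large data is known without a cosmological constant [10]. In three dimensions Cicortas [11] has proved weak cosmic censorship for the circularly symmetric massless system, a result on the formation of singularities rather than on the final state. We know of no earlier proof that large Einstein–scalar deformations of an AdS black hole relax.

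In this note we give such a proof for BTZ, for every mass above the Breitenlohner–Freedman bound, and we determine the late-time behavior. The difficulty is that a large deformation gives no a priori lower bound on the redshift at the horizon. We avoid needing one by applying a large boost along the horizon. The Raychaudhuri equation makes the boosted solution converge to a static one, which can carry no hair.

Several tools are adapted from earlier work. Our mass function follows the superpotential method of [12] and the renormalized Hawking mass of [9]. Redshift estimates along null rays go back to [10], and their use at high derivative order to isolate quasinormal modes to [13]. The BTZ frequencies themselves are well known [14].

Section 2 sets up the equations. Section 3 states the result and constructs the global solution. Section 4 proves that the scalar field decays, and section 5 finds the rate and the horizon area. Section 6 returns to the examples of [5], and section 7 concludes. The appendices contain the linear estimates, the local solution and the BTZ spectrum.

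## 2 Einstein scalar system

We use the action of [5] with unit AdS radius,
$$
I=\frac1{16\pi G}\int d^3x\sqrt{-g}\,\big(\mathcal R+2-(\partial\phi)^2-m^2\phi^2\big),\qquad m^2=\Delta(\Delta-2),\quad \Delta>1 . \tag{2.1}
$$
With $Q=2-m^2\phi^2$, the field equations are $R_{ab}+Qg_{ab}=\partial_a\phi\,\partial_b\phi$ and $\nabla^2\phi=m^2\phi$. The BTZ black hole of radius $R$ has $\beta=2\pi/R$, energy $R^2/8G$ and entropy $S_{\rm eq}=\pi R/2G$.

We write the metric in ingoing coordinates,
$$
ds^2=-N^2F\,dv^2+2N\,dv\,dr+r^2d\varphi^2 , \tag{2.2}
$$
where $N$, $F$ and $\phi$ depend on $(v,r)$. The integral curves of $D=\partial_v+\frac12NF\partial_r$ are the outgoing null geodesics, which we call rays. With $\psi=\sqrt r\,\phi$, the equations become
$$
\partial_r\log N=r\phi_r^2,\qquad \partial_r(NF)=NrQ, \tag{2.3}
$$
$$
DF=\tfrac12NrQF-\frac{2r}{N}(D\phi)^2, \tag{2.4}
$$
$$
\partial_rD\psi=\tfrac12NW\psi,\qquad W=m^2+\frac Q2-\frac F{4r^2}. \tag{2.5}
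$$
The remaining Einstein equation follows from the Bianchi identity.

As $r\to\infty$ we require $N\to1$, $\phi=O(r^{-\Delta})$ and $M\equiv r^2-F\to R^2$. Thus no source is turned on, the energy is the constant $R^2/8G$, and $v$ is the boundary time $t$. The scaling $(r,v,F)\to(r/R,Rv,F/R^2)$ sets $R=1$. To restore units, replace $t$ by $2\pi t/\beta$.

Near the boundary we use
$$
z=\frac1r,\qquad a=\Delta-\tfrac12,\qquad \chi=z^{-\Delta}\phi,\qquad \xi=z^{1-a}\psi_z=z\chi_z+a\chi . \tag{2.6}
$$
The one-point function of the dual operator is a constant multiple of $\mathcal O(t)=\chi(t,0)$. Equations (2.3) integrate to
$$
\log N=-\int_0^z z^{2\Delta-1}\Big(\xi+\frac\chi2\Big)^2dz,\qquad
NM=1-\int_0^zNz^{2\Delta-3}\Big[\Big(\xi+\frac\chi2\Big)^2+m^2\chi^2\Big]dz . \tag{2.7}
$$
The scalar equation becomes
$$
2\psi_{vz}=(f\psi_z)_z-P\psi,\qquad f=N(1-Mz^2),\qquad P=\frac N{z^2}\Big(a(a-1)+\frac{Mz^2}4-\frac{m^2\phi^2}2\Big), \tag{2.8}
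$$
and $D=\partial_v-\frac12f\partial_z$. From (2.3) we also have
$$
zf_z=N(m^2\phi^2-2Mz^2),\qquad f-zf_z=N(1+Mz^2-m^2\phi^2). \tag{2.9}
$$

## 3 Finite perturbation

### 3.1 Initial data and main result

On the slice $v=0$ choose any $r_0>0$, any smooth function $\chi$ on $0\le z\le1/r_0$, and any value $F(0,r_0)\le0$. The last condition says that the circle $r=r_0$ is trapped or marginally trapped. Equations (2.3) then fix $N$, $F$ and $R$, and there is no further constraint. We shall see that $R\ge r_0$, so the normalization $R=1$ is possible. Two-sided data consist of two such slices meeting at a common trapped circle, and each exterior is determined by its own slice.

Let $r_A(v)$ be the outermost zero of $F$, and let $\mathcal D$ be the region $r\ge r_A(v)$. We may redefine $r_0=r_A(0)$.

Fix $\eta\in[\frac12,1)$ with $2\Delta+\eta>3$. On a slice we use the norms
$$
|h|_k=\sum_{i=0}^k\sup|z^i\partial_z^ih|,\qquad \|\xi\|_k=\sup|\xi|+\sum_{i=1}^k\sup|z^{i-\eta}\partial_z^i\xi| . \tag{3.1}
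$$
A solution is understood to have every $\|\xi\|_k$ bounded on finite time intervals, with $\phi$ and $\phi_v$ continuous together with all their $r$ derivatives.

The normalizable linear modes on BTZ are
$$
h_s=e^{sv}z^\Delta(1+z)^s\,{}_2F_1\Big(\frac{\Delta+s}2,\frac{\Delta+s}2;\Delta;z^2\Big). \tag{3.2}
$$
At $s=-\Delta-2n$, with $n=0,1,\dots$, both $h_s$ and $\partial_sh_s$ are smooth across $z=1$.

**Theorem.** *For every $\Delta>1$ and all data as above, the following hold.*

*(I) There is a unique solution on $\mathcal D$ for all $v\ge0$. Its event horizon $r=r_H(v)$ lies in $\mathcal D$. The entropy $S(v)=\pi r_H/2G$ is nondecreasing and tends to $S_{\rm eq}$.*

*(II) There are constants $A_n,B_n$ such that, for every $\epsilon>0$ and uniformly on $r\ge r_H(v)$,*
$$
\phi=\sum_{0\le n<\Delta}(A_n+B_n\partial_s)h_s\Big|_{s=-\Delta-2n}+O\big(z^\Delta e^{-(3\Delta-\epsilon)v}\big), \tag{3.3}
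$$
*while $N-1$ and $M-1$ are $O(e^{-(2\Delta-\epsilon)v})$. In particular*
$$
\mathcal O(t)=\sum_{0\le n<\Delta}(A_n+B_nt)\,e^{-(\Delta+2n)t}+O\big(e^{-(3\Delta-\epsilon)t}\big).
$$

*(III) If $(A_0,B_0)\neq(0,0)$, then*
$$
\lim_{t\to\infty}\frac{1-S(t)/S_{\rm eq}}{\mathcal O(t)^2}=\frac{\Delta}{2^{2\Delta+1}(2\Delta+1)} . \tag{3.4}
$$

The proof runs through section 5. Constants denoted $C$ may depend on the data.

### 3.2 Mass function

Appendix B shows that data on $r\ge r_A(v_1)$ can be evolved for a time controlled by $r_A(v_1)$ and a single norm $\|\xi\|_k$. The resulting region includes the ray that starts at $r_A(v_1)$.

By (2.4), a ray on which $F\le0$ keeps $F\le0$. Since rays do not cross, $r_A$ continues to exist, and a ray through a point of $\mathcal D$ lies in $\mathcal D$ at all earlier times. Along such a ray $r$ is nondecreasing, so $r_A(v)\ge r_0$.

For $m^2<0$ the mass $M$ is not monotonic. We therefore introduce
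$$
q=\max(0,-m^2)<1,\qquad \Gamma=1+q\phi^2,\qquad \mathcal M=r^2-F/\Gamma .
$$
Equations (2.3) and (2.4) give
$$
\Gamma\,\partial_r\mathcal M=rF\phi_r^2+\frac{2qF\phi\phi_r}{\Gamma}+(2q+m^2)r\phi^2,
$$
$$
\Gamma\,D\mathcal M=\frac{2r}N(D\phi)^2+\frac{2qF\phi D\phi}{\Gamma}+\tfrac12(2q+m^2)NFr\phi^2 .
$$
Suppose $0\le F\le r^2\Gamma$. Then
$$
\frac{|2F\phi\phi_r|}{\Gamma}\le rF\phi_r^2+r\phi^2,\qquad \frac{|2F\phi D\phi|}{\Gamma}\le\frac{2r}N(D\phi)^2+\tfrac12NFr\phi^2 .
$$
Since $2q+m^2\ge q$, it follows that
$$
\partial_r\mathcal M\ge(1-q)\,r(r^2-\mathcal M)\phi_r^2,\qquad D\mathcal M\ge(1-q)\frac{2r(D\phi)^2}{N\Gamma}. \tag{3.5}
$$

On each slice $\mathcal M$ starts from $r_A^2>0$ and is nondecreasing as long as it is nonnegative. So (3.5) holds throughout $\mathcal D$. At infinity $\mathcal M\to R^2$, which proves $r_0^2\le r_A^2\le\mathcal M\le R^2=1$. Integrating (3.5) gives $\int_1^\infty r(r^2-1)\phi_r^2\,dr\le(1-q)^{-1}$, and hence
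$$
|\log N|\le\frac C{r^2-1}\quad(r>1),\qquad |\phi|\le\frac Cr\quad(r\ge2). \tag{3.6}
$$

It remains to bound $\phi$ for $r\le2$. Let first $m^2>0$. Where $m^2\phi^2\ge3$, equation (2.3) gives $F_r\le-r(1+F\phi_r^2)$, so that $\partial_r\sqrt F\le-r|\phi_r|$. Integrate outward to the first point with $m^2\phi^2=3$ and use $\sqrt F\le r$. This gives $|\phi|\le1+\sqrt3/m$.

For $m^2\le0$, put $\zeta=\sqrt r\,\phi_r$. The scalar equation reads
$$
2D\zeta=-NrQ\zeta-r^{-1/2}D\phi+m^2N\sqrt r\,\phi .
$$
Here $Q=1+\Gamma\ge2q|\phi|$. Wherever $\zeta^2\ge1/r_0$ we therefore have
$$
D\zeta^2\le-\tfrac12NrQ\zeta^2+r^{-1/2}|\zeta D\phi|\le\frac{(D\phi)^2}{2Nr^2Q}\le C\,D\mathcal M .
$$
Every ray starts at $v=0$, and $\mathcal M$ is monotonic and bounded along it. Hence $\zeta$ is bounded, and so is $\phi$.

Using $M=\Gamma\mathcal M-qr^2\phi^2$, we conclude that on $\mathcal D$, uniformly in time,
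$$
|\phi|\le Cz,\qquad 0\le F\le r^2\Gamma,\qquad -qr^2\phi^2\le M\le C,\qquad 0\le1-N\le Cz^2 . \tag{3.7}
$$

### 3.3 Solution including full back reaction

Write
$$
f=1+z^2f_1,\qquad P=\frac{a(a-1)}{z^2}+P_1,\qquad K_k=\sup_v\big(|f_1|_{k+1}+|P_1|_k\big).
$$
Regard (2.8) as a linear equation on a region $v_1\le v\le v_2$, $0<z\le b(v)$, with $1\le b\le b_0$, which contains the past of each of its rays. Appendix A shows that for all large $k$
$$
\sup_v e^{-\lambda v}\|\xi(v)\|_k\le Ce^{-\lambda v_1}\|\xi(v_1)\|_k+C\sup_{v,z}e^{-\lambda v}|z\psi_z| , \tag{3.8}
$$
where $\lambda$ and $C$ depend only on $\Delta$, $k$, $K_k$ and $b_0$. It also provides a number $\theta>0$, depending only on $\Delta$ and $\eta$, with the following property. If the redshift condition
$$
f-zf_z\ge1-\theta \tag{3.9}
$$
holds, then any prescribed negative $\lambda$ may be used in (3.8), once $k$ is large enough.

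To bound $K_k$, let $Z_k=z^{k-1/2}\partial_z^k\psi$. By (3.7), $Z_0$ is bounded. Suppose that $Z_0,\dots,Z_{k-1}$ are bounded. The relations
$$
zN_z=-Nz^2\phi_z^2,\qquad zM_z=-(1-Mz^2)\phi_z^2-m^2\phi^2/z^2,
$$
together with (2.8), (2.9) and (3.7), then bound $K_{k-1}$. Differentiating (2.8) $k-1$ times gives
$$
2DZ_k+\sigma_kZ_k=O(1/z),\qquad z\sigma_k=(k-\tfrac12)(f-zf_z)-\tfrac12zf_z . \tag{3.10}
$$
By (3.7), $z\sigma_k\ge k-\frac12-Cz^2$. Thus $z(\sigma_k+2\lambda)\ge\frac14$ for large $\lambda$. Integration along rays now bounds $Z_k$ on any finite time interval.

By induction all $Z_k$ and $K_k$ are bounded on finite intervals. Since $z\psi_z=z^{1/2}Z_1$, (3.8) bounds $\|\xi\|_k$ as well. The local time step is therefore uniform on each finite interval, and the solution exists for all $v\ge0$.

A ray that reaches $r>1$ escapes to infinity in finite time, by (3.6) and $F\ge r^2-1$. Let $r_T(v)$, $v\le T$, be the ray through $(v,r)=(T,1)$. It is nonincreasing in $T$ and bounded below by $r_A$. Its limit $r_H(v)$ is a ray with $r_A\le r_H\le1$. Every ray outside it is outside some $r_T$ and escapes, so $r_H$ is the event horizon. It is nondecreasing, and we call its limit $r_\infty$.

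## 4 Bulk dynamics

### 4.1 Kruskal form of coordinates

Label the rays outside the horizon by the affine parameter $U=\int_{r_H}^rN\,dr$ at which they cross $v=0$. Replace $v$ by the affine parameter $V$ of the horizon, with $V=dV/dv=1$ at $v=0$. Then
$$
ds^2=2e^w\,dU\,dV+r^2d\varphi^2,\qquad F=2e^{-w}r_Ur_V,
$$
and $w=0$ on both $U=0$ and $V=1$. The fields $\Phi=(r,\phi,w)$ obey
$$
r_{UV}=\tfrac12e^wrQ,\qquad \phi_{UV}=\tfrac12m^2e^w\phi-\frac{r_U\phi_V+r_V\phi_U}{2r},\qquad w_{UV}=\tfrac12e^wQ-\phi_U\phi_V . \tag{4.1}
$$
We also have $\psi_{UV}=\frac12e^wW\psi$. By (3.7), $Q$, $W$ and $\phi$ are bounded. Therefore
$$
|r_{UV}|+|\psi_{UV}|\le C_\Lambda\qquad\text{wherever } r,|w|\le\Lambda . \tag{4.2}
$$

On the horizon the Raychaudhuri equation is $r_{VV}=-r\phi_V^2$. Multiply by $V$, integrate by parts, and use $r_V\ge0$ and $r_0\le r\le1$. The result is
$$
\int_{U=0}\big(V\phi_V^2+r_V\big)\,dV<\infty . \tag{4.3}
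$$

Let us check that $V\to\infty$ as $v\to\infty$. Suppose instead that $V$ has a finite range. Then $|\phi_V|+r_V$ is integrable on the horizon. Consider a rectangle $[0,\epsilon]\times[1,V_1]$ on which $r,|w|\le2$. There (4.2) bounds $r_U$, $\phi_U$ and $\int|\phi_V|dV$, independently of $V_1$, and (4.1) then bounds $w_U$. Hence $|w|\le C\epsilon$ and $r\le1+C\epsilon$. For small $\epsilon$, continuity in $V_1$ shows that the ray $U=\epsilon$ stays in $r\le2$ forever. This is impossible for a ray outside the horizon.

### 4.2 Large boost limit

Take any sequence $L\to\infty$ along which $\phi(0,L)$ converges, and call the limit $c$. The boosted fields $\Phi_L(U,V)=\Phi(U/L,LV)$ also solve (4.1).

We compare them with the static solution $\bar\Phi(X)$, $X=UV$, that has $\bar\Phi(0)=(r_\infty,c,0)$. For such fields (4.1) equates $(X\bar\Phi')'$ to a smooth function of $\bar\Phi$ plus $X$ times a quadratic form in $\bar\Phi'$. Iteration solves this near $X=0$. Let $[0,\bar X)$ be the maximal interval on which the solution exists with $\bar r>0$.

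Fix $X_1<\bar X$ and set $\Lambda=2+\max_{[0,X_1]}(\bar r+|\bar w|)$. Consider a rectangle $0\le U\le U_1\le X_1$, $1/L\le V\le1$, on which the boosted fields satisfy $r,|w|\le\Lambda$. On the initial edge $V=1/L$ their $U$ derivatives are $O(1/L)$. So (4.2) gives
$$
|r_U|+|\phi_U|\le CV .
$$

Every derivative term on the right of (4.1) is the product of $r_U$ or $\phi_U$ with a $V$ derivative. The difference $\delta=\Phi_L-\bar\Phi(UV)$ therefore satisfies
$$
|\delta_{UV}|\le C\big(|\delta|+|\delta_U|+V|\delta_V|\big), \tag{4.4}
$$
with $C$ independent of $L$. Define
$$
d(U)=|\delta(U,1)|+\int_{1/L}^1V|\delta_V|\,dV ,
$$
and note that $\int_{1/L}^1|\delta|\,dV\le d$. Gronwall's inequality in $V$ gives $\sup_V|\delta_U|\le C(d+1/L)$. Inserting this in (4.4) gives $d(U)\le d(0)+C\int_0^U(d+1/L)\,dU$. Hence
$$
d(U)+\sup_V|\delta_U|\le C\big(d(0)+1/L\big). \tag{4.5}
$$

In terms of the unboosted horizon values,
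$$
d(0)\le|\phi(0,L)-c|+|r(0,L)-r_\infty|+\frac1L\int_1^LV\big(|\phi_V|+r_V\big)dV .
$$
For fixed $V_1$, the range $V\le V_1$ contributes $O(1/L)$ to the last term. The rest is at most $(\int_{V_1}^\infty V\phi_V^2dV)^{1/2}+r_\infty-r(0,V_1)$, which is small for large $V_1$ by (4.3). Thus $d(0)\to0$.

It follows that $\delta(U,V)-\delta(0,V)\to0$ uniformly. At $U=0$ we have $w=\bar w$ and $r\le\bar r$. So for large $L$ the assumed bounds improve to $r,|w|\le\Lambda-1$, and by continuity we may take $U_1=X_1$.

We have shown that on the slice $V=1$, both $\Phi_L$ and $\partial_U\Phi_L$ converge uniformly to the static solution for $U\le X_1$. By (4.5) the convergence is also uniform for $\frac12\le V\le1$, and $r_V$ converges there in $L^1(dV)$. The static solution therefore inherits from (3.7) the bounds
$$
\bar r\ge r_0,\qquad |\bar\phi|\le C/\bar r,\qquad \bar F\le\bar r^2\bar\Gamma . \tag{4.6}
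$$

### 4.3 Absence of hair

We now show that $c=0$, by a variant of the usual no-hair argument [15]. We drop the bars on the fields and suppose, without loss of generality, that $c>0$.

If $m=0$ or $c=0$, the static solution is
$$
\phi=c,\qquad r=r_\infty\frac{2+X}{2-X},\qquad e^w=\frac4{(2-X)^2}. \tag{4.7}
$$
For $m=0$ and $c>0$ this contradicts (4.6) as $X\to2$.

For $m\ne0$, let a dot denote $X\,d/dX$ and put $\Omega=Xe^w$. Then $F=2\dot r^2/\Omega$ and
$$
\ddot r=\tfrac12\Omega rQ,\qquad (r\dot\phi)^{\displaystyle\cdot}=\tfrac12m^2\Omega r\phi,\qquad \ddot w=\tfrac12\Omega Q-\dot\phi^2 . \tag{4.8}
$$
Set $\Psi=r^q\phi$ and $J=r^{1-2q}\dot\Psi$. These equations give
$$
\dot J=\tfrac12\Omega\,r^{1-q}\phi\,\big(m^2+qQ-q^2F/r^2\big).
$$
For $m^2>0$ the bracket equals $m^2$. For $m^2=-q<0$ it is at least $q(1-q)\Gamma$, by (4.6). In both cases it is bounded below by a positive constant. Since $J$ vanishes at $X=0$, both $J$ and $\Psi$ increase.

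Now $\Psi(0)\le\Psi\le Cr^{q-1}$ with $q<1$. So $r$, $\phi$ and $\Psi$ are bounded above and below by positive constants, and $\Omega\le C\dot J$. From (4.8) we get $\ddot w\le C\dot J$, hence $\dot w\le CJ\le C\dot\Psi$, and $w$ is bounded above.

If $\bar X$ were finite, $\Omega$ would be bounded. Then (4.8) would bound $\dot r$, $\dot\phi$ and $\dot w$, and the solution would extend past $\bar X$. Hence $\bar X=\infty$. But then $\dot\Psi\ge J(1)/C>0$ for $X\ge1$, so $\Psi$ is unbounded. This contradiction proves $c=0$.

The horizon value of $\phi$ is bounded, so every sequence $L\to\infty$ has a subsequence with the limit (4.7) and $c=0$. In that limit $r_U>0$, and $r$ takes every value from $r_\infty$ upward. Therefore
$$
\phi\to0,\quad \phi_r\to0\qquad\text{as }v\to\infty,\ \text{uniformly on } r_H(v)\le r\le r_1,\ \text{for every } r_1 . \tag{4.9}
$$

## 5 One-point function and horizon area

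### 5.1 Relaxation rate

From now on all norms are taken outside the horizon. By (4.9) and (3.6), $\phi\to0$ and $N\to1$ uniformly there. Then (2.9) and (3.7) give
$$
f-zf_z\ge1-o(1),\qquad zf_z\le o(1).
$$
At late times, therefore, (3.9) holds and $z\sigma_k\ge\frac14$ for every $k\ge1$. The induction based on (3.10) now works with $\lambda=0$, and bounds each $Z_k$ and $K_k$ uniformly in time.

Moreover $\sup|z\psi_z|\to0$, by (4.9) and $|z\psi_z|\le Cz^{1/2}$. Using (3.8) with $\lambda=-1$, we obtain
$$
\|\xi(v)\|_k\to0\qquad\text{for every }k .
$$
By (2.7), $N-1$ and $M-1$ are $O(\|\xi\|_0^2)$. On the horizon $F\ge0$ and $r_H\le1$, so both $F$ and $1-r_H^2$ lie between $0$ and $1-M$. Thus
$$
1-r_H=O(\|\xi\|_0^2),\qquad dr_H/dv=O(\|\xi\|_0^2). \tag{5.1}
$$
In particular $r_\infty=1$, which completes the proof of (I).

To compare with BTZ on a fixed interval, put $z=x+(z_H-1)x^3$, where $z_H=1/r_H$ and $0<x\le1$. Equation (2.8) is $\partial_zD\psi=-\frac12P\psi$. It therefore keeps its form in the coordinate $x$, with coefficients
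$$
\hat f=\frac{f+2x^3\,dz_H/dv}{z_x},\qquad \hat P=Pz_x .
$$
The variable $\hat\xi=x^{1-a}\psi_x$ has norms equivalent to those of $\xi$, and $\mathcal O$ is unchanged. By (2.7) and (5.1), $\hat f_1$ and $\hat P_1$ differ from their BTZ values $-1$ and $\frac14$ by terms quadratic in $\xi$. So $\hat\xi$ solves the linear BTZ equation with a source $\Sigma$, and (B.1) gives
$$
\|\Sigma\|_k\le C\|\xi\|_{k+1}^3 . \tag{5.2}
$$

Let $\mathsf E(v)$ be the linear BTZ evolution. Appendix C shows that for $\kappa\notin\Delta+2\mathbb Z$ and large $k$,
$$
\mathsf E(v)\xi=\big(\text{modes } h_s,\ \partial_sh_s\ \text{with } s=-\Delta-2n>-\kappa\big)+O\big(e^{-\kappa v}\|\xi\|_k\big) \tag{5.3}
$$
in the norm $\|\cdot\|_k$. The coefficients of the modes are bounded linear functionals of $\xi$. In particular $\|\mathsf E(v)\|\le C(1+v)e^{-\Delta v}$.

Fix $0<\alpha<\Delta$ and a late time $v_1$, and define
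$$
\mathcal N=\sup_{v_1\le v\le v_2}e^{\alpha(v-v_1)}\|\xi\|_{k+1},\qquad \varepsilon_1=\sup_{v\ge v_1}\|\xi\|_{k+1}.
$$
Duhamel's formula and (5.2) give $e^{\alpha(v-v_1)}\|\xi\|_k\le C\|\xi(v_1)\|_k+C\varepsilon_1^2\mathcal N$. The lost derivative is recovered from (3.8) at order $k+1$ with $\lambda=-\alpha$:
$$
\mathcal N\le C\|\xi(v_1)\|_{k+1}+C\varepsilon_1^2\,\mathcal N . \tag{5.4}
$$
The constant does not depend on $v_1$ or $v_2$. For large $v_1$ the last term can be absorbed. Hence $\|\xi\|_{k+1}=O(e^{-\alpha v})$ and $\|\Sigma\|_k=O(e^{-3\alpha v})$.

Now take $\alpha$ so close to $\Delta$ that $\Delta+2n<3\alpha$ for all $n<\Delta$, and take $3\alpha<\kappa<3\Delta$. Insert (5.3) into Duhamel's formula. The integrals that give the mode coefficients converge at infinity. Their tails, and the remainder in (5.3), contribute $O(e^{-3\alpha v})$. Replacing $x$ by $z$ makes an error of the same order, by (5.1). This proves (II).

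### 5.2 Horizon area

Let $\phi_H(v)$ be the horizon value of the field. Along the horizon, (2.4) and the bounds just proved give
$$
\frac{dF}{dv}=F-2\phi_H'^{\,2}+O(e^{-4\alpha v}),\qquad \frac{dr_H}{dv}=\frac F2+O(e^{-4\alpha v}).
$$
Since $F\to0$ and $r_H\to1$, we may integrate from infinity:
$$
1-\frac{S(v)}{S_{\rm eq}}=\int_v^\infty\big(1-e^{v-v'}\big)\,\phi_H'(v')^2\,dv'+O(e^{-4\alpha v}). \tag{5.5}
$$

The mode expansion holds in $\|\cdot\|_k$, so the evolution equation (A.1) allows us to differentiate it once in $v$. Its leading term is
$$
\phi\simeq\frac{e^{-\Delta v}}{(1+r)^\Delta}\Big[A_0+B_0\big(v+\log(1+z)\big)\Big].
$$
If $(A_0,B_0)\ne(0,0)$, then $\phi_H'/\mathcal O\to-\Delta2^{-\Delta}$. The right side of (5.5) is then asymptotic to
$$
\Delta^2\,2^{-2\Delta}\Big(\frac1{2\Delta}-\frac1{2\Delta+1}\Big)\mathcal O^2 ,
$$
which is (3.4). The proof of the theorem is complete.

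## 6 Examples of micro-geometries

In the Penrose coordinates $(\tau,\mu)$ of [5], the slice $v=0$ is $\mu+\tau=\pi/2$. The basic modes considered there are $\cos^\Delta\!\mu\;\mathsf P_{\Delta-1}(\sin\tau)$ and its partner with the Legendre function $\mathsf Q_{\Delta-1}$. On this slice $\cos\mu=\sin\tau=(1+r^2)^{-1/2}$, so $\chi$ is smooth in $z$. The same holds for any finite combination $h$ of these modes and their time derivatives. The data $\phi=\gamma h$ thus define an exact thermalizing geometry for every $\gamma$ and every $r_0$.

For small $\gamma$ we may fix $R=1$ instead of $r_0$, since $F$ then changes sign near $r=1$. While $\|\xi\|_{k+1}$ is small, (3.9) and (5.4) hold with $v_1=0$ and with constants independent of $\gamma$. A continuity argument, in which (A.6) excludes large jumps of the norm, gives $\|\xi\|_{k+1}\le C|\gamma|e^{-\alpha v}$ for all $v$. Duhamel's formula then yields
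$$
\mathcal O(t)=\gamma\,\mathcal O_h(t)+O\big(|\gamma|^3e^{-\alpha t}\big),\qquad (A_n,B_n)=\gamma\,(A_n,B_n)_h+O(|\gamma|^3),
$$
where the subscript $h$ refers to the linear solution. The one-point functions of [5] are therefore valid uniformly in time. Choosing $h=\partial_sh_s$ at $s=-\Delta$ gives $B_0=\gamma+O(\gamma^3)$, so the rate $te^{-\Delta t}$ is attained by exact solutions. The factor $t$ arises because the two towers of frequencies in [14] coincide at zero momentum.

The law (3.4) can be checked against the second-order metrics of [5]. For $h=\cos^2\!\mu\sin\tau$, with $\Delta=2$, one has $\mathcal O\simeq4\gamma e^{-2t}$, and (3.4) predicts a deficit $\frac15\gamma^2e^{-4t}$. The deficit found in [5] is
$$
\frac{\gamma^2}{128}\Big(27-9\cos^2\tau+22\cos^4\tau-24\cos^6\tau-27\big(\tfrac\pi2-\tau\big)\tan\tau\Big)\simeq\frac{\gamma^2}5\cos^4\tau .
$$
These agree, since $\cos\tau\simeq e^{-v}$ on the horizon. For the $\Delta=3$ example, $\mathcal O\simeq-\frac{16}3\gamma e^{-3t}$, and both computations give $\frac2{21}\gamma^2e^{-6t}$.

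The elongation of the Penrose diagram also persists at finite amplitude, through the focusing mechanism familiar from [16]. If $r_H(0)=1$, then $r_H\equiv1$ and $\mathcal M=1$ on the horizon, and (3.5) forces $\phi=0$ outside it. So any nonzero exterior field has $S(0)<S_{\rm eq}$, and concavity gives $r_V>0$ at $v=0$. Because $r_{VV}\le0$, the horizon cannot be continued into the past for more than the finite affine length $r/r_V$. In BTZ the same generator is complete and begins at the past corner of the opposite boundary. In the deformed geometry it is cut off before reaching such a corner.

## 7 Conclusions

We have shown that circularly symmetric scalar deformations of BTZ thermalize at any amplitude, provided the initial slice contains a trapped circle. The energy fixes the final state. The leading approach to it depends on the initial data only through the two numbers $A_0$ and $B_0$, which determine the entropy deficit as well as the one-point function. For $m=0$ the system embeds consistently in type IIB supergravity [4], and the result is then a statement about that theory.

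Several questions remain open. Our constants depend on the data, so we have found the asymptotic rate but not the time at which it sets in. We have not described the interior, the case $\Delta=1$, or the alternative boundary conditions. We have also specified states by their bulk data. Their relation to Euclidean operator insertions at finite $\gamma$ is a separate problem, and is known to be delicate [17].

Finally, our proof relies on circular symmetry. On Schwarzschild-AdS, stable trapping can produce turbulent behavior once symmetry is dropped [18]. BTZ has no stably trapped null geodesics, which makes it a natural candidate for a stability theorem without symmetry.

## Appendix A Linear estimates

In terms of $\xi$, and with a source added, equation (2.8) reads
$$
2D\xi=(a-1)\chi_z+z(p\,\xi-P_1\chi)+2\Sigma,\qquad p=(a+1)f_1+z\partial_zf_1 . \tag{A.1}
$$
We have $\chi(z)=\int_0^1y^{a-1}\xi(yz)\,dy$ and $z\partial_z^{k+1}\chi=\partial_z^k\xi-(a+k)\partial_z^k\chi$. With $Y=z^{k-\eta}\partial_z^k\xi$, these give
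$$
|\chi|_{k+1}\le C|\xi|_k,\qquad z^{k+1-\eta}|\partial_z^{k+1}\chi|\le\Big(1+\frac{a+k}{a+\eta}\Big)\sup|Y| . \tag{A.2}
$$

We shall also use, for any $\epsilon>0$,
$$
\|\xi\|_k\le C\big(\sup|Y|+\sup|z^a\xi|\big),\qquad |\xi|_{k-1}\le\epsilon\|\xi\|_k+C_\epsilon\sup|z^a\xi| . \tag{A.3}
$$
On an interval $z_1\le z\le b$ these are the usual interpolation inequalities for derivatives. The first extends to $z=0$ by integrating $k$ times. The second extends because, for $z\le z_1$, both $\xi(z)-\xi(z_1)$ and $z^i\partial_z^i\xi$ with $i\ge1$ are $O(z_1^\eta\|\xi\|_k)$.

Since $a>\frac12$ and $\eta\ge\frac12$, we can choose $\theta>0$ with $|a-1|/(a+\eta)<1-3\theta$. Differentiate (A.1) $k$ times and apply (A.2) to the first term on the right. For large $k$ the result is
$$
|2DY+\sigma Y|\le\frac{(1-3\theta)k}{z}\sup|Y|+C|\xi|_{k-1}+2\|\Sigma\|_k , \tag{A.4}
$$
where $C$ depends on $K_k$ and
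$$
z\sigma=k(f-zf_z)-\eta f-zf_z-(a-1)(f-1).
$$

Set $\Sigma=0$ and suppose that
$$
z(\sigma+2\lambda)\ge(1-2\theta)k . \tag{A.5}
$$
Along a ray, $e^{-\lambda v}|Y|$ then decreases whenever it exceeds
$$
\frac{1-3\theta}{1-2\theta}\sup e^{-\lambda v}|Y|+C\sup e^{-\lambda v}|\xi|_{k-1}.
$$
The first coefficient is less than one. Using (A.3) with small $\epsilon$, and $z^a\xi=z\psi_z$, we obtain (3.8). Condition (A.5) holds for large $\lambda$ because $z\sigma=k-\eta+O(z^2)$. Under (3.9) it holds for any given $\lambda$ once $k$ is large, because then $z\sigma\ge(1-\theta)k-C$ with $C$ depending only on $K_0$, $b_0$ and $\Delta$.

Next consider a short time interval of length $T$. Since $\sigma-(k-\eta)/z$ is bounded, (A.4) gives
$$
\sup|Y|\le\sup|Y(v_1)|+\frac{(1-3\theta)k}{k-\eta}\sup|Y|+CT\sup\|\xi\|_k+T\sup\|\Sigma\|_k .
$$
Also $|\chi_z|\le Cz^{\eta-1}\|\xi\|_k$, and $\int z^{\eta-1}dv\le CT^\eta$ along rays. So (A.1) gives
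$$
\sup|\xi|\le\sup|\xi(v_1)|+CT^\eta\sup\|\xi\|_k+T\sup\|\Sigma\|_k .
$$
If $T$ is small in terms of $K_k$, we conclude that
$$
\sup\|\xi\|_k\le C_k\big(\|\xi(v_1)\|_k+T\sup\|\Sigma\|_k\big), \tag{A.6}
$$
with $C_k$ independent of the coefficients.

These inequalities also give existence on a fixed interval $(0,b]$ with $f(v,b)=0$. Evaluate the right side of (A.1) on one iterate and integrate along rays to get the next. For small $T$ the two bounds show that this map is a contraction in the norm $\sup|Y|+\sup|\xi|$. The step depends only on $K_k$, so the solution exists as long as $K_k$ is finite.

## Appendix B Local solution

Extend the data from $(0,1/r_A]$ to $(0,b]$, $b=1/r_A+1$, by an extension operator bounded on every $C^k$. In (2.8), multiply $f$ by a cutoff that equals one for $z\le b-\frac12$ and vanishes at $z=b$. For a short time the ray starting at $r_A$ stays in the region where the equation is unchanged.

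By (2.7), (2.9), (A.2) and $\Delta>1$, the quantity $|f_1|_{k+2}+|P_1|_{k+1}$ is bounded in terms of $\|\xi\|_k$. In these norms the coefficients are locally Lipschitz functions of $\xi$.

Let $\xi_{n+1}$ solve the linear equation whose coefficients are built from $\xi_n$. By (A.6) the sequence is bounded in $\|\cdot\|_{k+1}$, for a time that depends only on $b$ and that norm of the data. If two linear equations have coefficients differing by $\delta f_1$ and $\delta P_1$, the difference of their solutions solves (A.1) with the source
$$
\Sigma=\tfrac12\big[z^2\,\delta f_1\,\xi_z+z(\delta p\,\xi-\delta P_1\,\chi)\big],\qquad 
\|\Sigma\|_k\le C\big(|\delta f_1|_{k+1}+|\delta P_1|_k\big)\|\xi\|_{k+1}. \tag{B.1}
$$
By (A.6), the iteration therefore contracts in $\|\cdot\|_k$ after shrinking the time interval. Its limit solves (2.7) and (2.8).

The coefficients are one order more regular than $\xi$. Appendix A thus raises $k$ step by step on the same interval, and all norms are finite. The estimate (B.1), applied outside a ray of one of two given solutions, proves uniqueness.

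It remains to verify (2.4). Given (2.3), it is equivalent to the vanishing of
$$
\mathcal C=NF_v+2r\phi_v(\phi_v+NF\phi_r).
$$
Differentiating, and using (2.3) and (2.5), gives $\partial_r\mathcal C=0$. By (A.1), $\xi_v$ and $\chi_v$ are $O(z^{\eta-1})$. Together with (2.7), this gives $\mathcal C=O(z^{2\Delta+\eta-3})$, which tends to zero at the boundary. Hence $\mathcal C=0$.

## Appendix C Spectrum of the BTZ evolution

On BTZ, $f=1-z^2$ for $0<z\le1$, and $f-zf_z=1+z^2$. So (3.9) holds. Given $\kappa$, choose $\kappa_1>\kappa$ and a large $k>\kappa_1$. Then (3.8) gives
$$
\|\mathsf E(n)\xi\|_k\le Ce^{-\kappa_1n}\|\xi\|_k+C\sup_{v\le n,\,z}|z^a\,\mathsf E(v)\xi| ,
$$
with $C$ independent of $n$.

For $\xi$ in the unit ball, the functions $z^a\mathsf E(v)\xi$ are bounded and equicontinuous on $[0,n]\times[0,1]$. By the Arzelà–Ascoli theorem, the image of the unit ball under $\mathsf E(1)^n$ is covered by finitely many sets of diameter $O(e^{-\kappa_1n})$. Nussbaum's theorem [19] states that, for a bounded operator with this property, the spectrum outside the disc of radius $e^{-\kappa_1}$ consists of isolated eigenvalues of finite algebraic multiplicity.

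The eigenvalues of modulus at least $e^{-\kappa}$ therefore span a finite-dimensional space, which is invariant under every $\mathsf E(v)$. On it $\mathsf E(v)$ is a matrix exponential. On the complementary spectral subspace $\|\mathsf E(v)\|\le Ce^{-\kappa v}$.

To identify the eigenfunctions, note that a solution proportional to $e^{sv}$ with bounded $\chi$ is a multiple of (3.2). The second solution of the radial equation has $\chi\sim z^{2-2\Delta}$. Finiteness of $\|\xi\|_k$ also requires $j=k+1$ bounded derivatives of $\chi$ at $z=1$. With $\nu=(\Delta+s)/2$ and $y=z^2$,
$$
\partial_y^j\,{}_2F_1(\nu,\nu;\Delta;y)=\frac{(\nu)_j^2}{(\Delta)_j}\,{}_2F_1(\nu+j,\nu+j;\Delta+j;y).
$$
For ${\rm Re}(s+j)>0$, the last function diverges at $y=1$ like $\Gamma(\Delta+j)\Gamma(s+j)\Gamma(\nu+j)^{-2}(1-y)^{-s-j}$, where $\Gamma$ now denotes the gamma function [20]. Regularity thus requires $(\nu)_j=0$, that is, $s=-\Delta-2n$.

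A Jordan chain with bounded $\chi$ is built from $h_s,\partial_sh_s,\partial_s^2h_s,\dots$, by the same uniqueness at $z=0$. The zero of $(\nu)_j^2$ is exactly double. Hence $\partial_sh_s$ is regular at the horizon and $\partial_s^2h_s$ is not. This proves (5.3).
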